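\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Me}{M^\alpha_\ve}
\newcommand{\Md}{\mathcal{M}_{div}}
\newcommand{\hone}{\mathcal{H}^1}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of constrained $\Gamma$-convergence for a\\
Modica--Mortola type approximation of branched transportation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The branched transportation energy $M^\alpha$ is approximated by the elliptic
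energies $\Me$ of Oudet and Santambrogio. Monteil showed that, in the plane,
the $\Gamma$-convergence persists when the divergence is prescribed. We give a
short proof of his theorem and of uniform estimates of the kind on which it
rests. Since $\sqrt{\Me}$ satisfies the triangle inequality, the generations of
a dyadic network can be estimated separately, and no interaction between
branches has to be computed. On a Lipschitz domain, our recovery sequences also
vanish on the boundary.
\end{abstract}

\section{Introduction}

In branched transportation, moving a mass $\theta$ over a length $\ell$ costs
$\theta^\alpha\ell$, with $0<\alpha<1$. Shared routes are thus rewarded, and
optimal networks ramify. The discrete problem goes back to Gilbert \cite{Gil}.
In the continuous model of Xia \cite{Xia}, a network is a vector measure $u$,
its cost is denoted by $M^\alpha(u)$, and the sources and sinks are prescribed
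through the equation $\nabla\cdot u=\mu$. The book \cite{BCM} gives an account
of the theory.

By analogy with the phase transition model of Modica and Mortola \cite{MM},
Oudet and Santambrogio \cite{OS,San} introduced the energies
\begin{equation}\label{energy}
\Me(u)=\ve^{-\gamma_1}\int|u|^\beta+\ve^{\gamma_2}\int|\nabla u|^2 .
\end{equation}
The exponents, recalled in Section \ref{setting}, are chosen so that a tube of
optimal width carrying a flux $\theta$ costs a multiple of $\theta^\alpha$ per
unit length. They proved that $\Me$ $\Gamma$-converges to a multiple of
$M^\alpha$ in dimension two, and asked whether a divergence constraint can be
added. Monteil \cite{Mon} answered this positively, and we know of no proof
other than his. According to \cite{MP}, his thesis \cite{Thesis} extends the
$\Gamma$-convergence to higher dimensions by slicing. Phase field models for
other costs are studied in \cite{FRW,Wir}.

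The difficulty is to solve $\nabla\cdot w=g$ with small energy when $g$ is small
only in a weak sense. We keep the general plan of \cite{Mon}, together with its
idea of thickening Xia's dyadic network down to a ``diffusion level'', where a
right inverse of the divergence takes over. Each of the three stages is then
replaced by a simpler argument.

Section \ref{local} proves a local estimate. In \cite{Mon} this requires bounds
on the interactions between branches of different generations. We only observe
that the energies of the generations decay geometrically, so that their square
roots can be summed. Section \ref{global} derives a bound in terms of the
Wasserstein distance from one partition of unity. This replaces the
decomposition of an optimal plan over all length scales, adapted in \cite{Mon}
from \cite{MS}, and a second round of interaction estimates. In Section
\ref{gamma} we use this bound twice. The edges of a graph can then simply be cut
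off before they meet, so that we need neither a construction at the vertices nor
a radial kernel with prescribed projection.

As in \cite{Mon}, three known results are used without proof: the density of
graphs, the unconstrained lower bound of \cite{OS}, and the solvability of
$\nabla\cdot v=g$ in $H^1_0$. They are Theorems \ref{density}, \ref{lower} and
\ref{bog} below. No result of \cite{Mon} is used.

\begin{thm}\label{main}
Let $1/2<\alpha<1$, let $\Omega\subset\R^2$ be a bounded open set, and let
$D\supset\Omega$ be a bounded Lipschitz domain, possibly $\Omega$ itself. Let
$f_\ve\in L^2(\Omega)$ converge weakly as measures to $\mu$, with
\begin{equation}\label{hyp}
\int f_\ve=0\qquad\text{and}\qquad\ve^{\gamma_2}\|f_\ve\|_2^2\to0 .
\end{equation}
Set $\overline M{}^\alpha_\ve(u)=\Me(u)$ if $u\in H^1_0(D)$ and
$\nabla\cdot u=f_\ve$, set $\overline M{}^\alpha(u)=M^\alpha(u)$ if
$\nabla\cdot u=\mu$, and let both be $+\infty$ otherwise. Then
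$\overline M{}^\alpha_\ve$ $\Gamma$-converges to $c_0\overline M{}^\alpha$ in
$\Md(D)$, where
\begin{equation}\label{c0}
c_0=\min\Big\{\int_\R q^\beta+|q'|^2\;:\;q\in H^1_{loc}(\R),\ q\ge0,\
\int_\R q=1\Big\}>0 .
\end{equation}
If $H^1_0(D)$ is replaced by $H^1(D)$, the $\Gamma$-convergence holds at every
$u$ with $|u|(\partial D)=0$.
\end{thm}

This is \cite[Theorem 1.1]{Mon}, with the role of the boundary made explicit.
The fields that correct the divergence in \cite{Mon} are not confined to
$\Omega$: they live in a neighbourhood of a cube containing it, which
corresponds to a large $D$. The case $D=\Omega$ shows in addition that the
fields can be confined to any Lipschitz domain. Remark \ref{boundary} explains
why these precautions about the boundary cannot be dropped.

\section{Mathematical setting}\label{setting}

Throughout, $d\ge2$, $1-1/d<\alpha<1$ and
\[
\sigma:=1-d(1-\alpha)\in(0,1).
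\]
A Lipschitz domain is a connected open set which, near each boundary point, is
the epigraph of a Lipschitz function in suitable orthonormal coordinates.
Functions and fields are extended by zero, $\|\cdot\|_p$ is the $L^p$ norm, and
$L^2_0$ denotes the $L^2$ functions with zero integral. In limits, $\ve$ runs
through an arbitrary sequence tending to $0$, and $\Gamma$-convergence is
understood sequentially.

\paragraph{The branched transportation energy.}
For a bounded open set $\Omega$, let $\Md(\Omega)$ be the space of finite
$\R^d$-valued measures $u$ on $\overline\Omega$ whose divergence in $\R^d$ is a
finite measure. Thus $\nabla\cdot u$ includes any flux through $\partial\Omega$.
We write $\|u\|_{div}=|u|(\R^d)+|\nabla\cdot u|(\R^d)$. Convergence in
$\Md(\Omega)$ means weak convergence of both $u$ and $\nabla\cdot u$ against
$C(\overline\Omega)$. Convergent sequences are bounded, by the uniform
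boundedness principle. Conversely, a sequence bounded for $\|\cdot\|_{div}$
converges in $\Md(\Omega)$ as soon as the fields converge weakly.

If $u=\theta\tau\,\hone|_\Sigma$, with $\Sigma$ a $1$-rectifiable set, $\tau$ a
unit tangent field and $\theta\ge0$, then
$M^\alpha(u)=\int_\Sigma\theta^\alpha\dd\hone$. Otherwise $M^\alpha(u)=+\infty$.
We call $u$ a \emph{graph} if $\Sigma$ is a finite union of segments, meeting
only at endpoints, on each of which $\theta$ and $\tau$ are constant. The
density of graphs goes back to Xia. We use it in the following form.

\begin{thm}[\cite{MW,CFM}]\label{density}
Let $u\in\Md(\Omega)$ with $M^\alpha(u)<\infty$. There are graphs
$u_n\rightharpoonup u$, supported within distance $1/n$ of the support of $u$,
with $M^\alpha(u_n)\le M^\alpha(u)+1/n$ and $\|u_n\|_{div}\le\|u\|_{div}+1/n$.
\end{thm}

In detail, \cite[Lemmas 7--9]{MW} approximate $u$ in total variation by measures
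$\lambda u$, with $0\le\lambda\le1$, whose divergences have finite support and
total variation at most $|\nabla\cdot u|(\R^d)$. The main theorem of \cite{CFM}
and its first corollary approximate each of these by graphs with the same
divergence, with arbitrarily small increase of the mass, of $M^\alpha$ and of
the support.

\paragraph{The approximating functionals.}
The exponents in \eqref{energy} are
\[
\gamma_1=(d-1)(1-\alpha),\qquad\gamma_2=2-\gamma_1,\qquad
\beta=2\sigma/\gamma_2\in(0,1).
\]
Put $\gamma=\gamma_2/(d+1)$. The natural radius of a tube with flux $\theta>0$ is
\[
R_\ve(\theta)=\ve^{\gamma}\,\theta^{(2-\alpha)/(d+1)} .
\]
Indeed, from $1-\beta=(1-\alpha)/\gamma$ and
$2\sigma+(2-\alpha)\gamma_1=\alpha\gamma_2$ one gets
\begin{equation}\label{balance}
\ve^{-\gamma_1}\theta^\beta r^{(d-1)(1-\beta)}
=\ve^{\gamma_2}\theta^2r^{-d-1}=\theta^\alpha
\qquad\text{for } r=R_\ve(\theta).
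\end{equation}
Of the $\Gamma$-convergence theorem in \cite{OS,San} we need only the lower
bound, away from the boundary.

\begin{thm}[\cite{OS,San}]\label{lower}
Let $O\subset\R^2$ be a bounded Lipschitz domain, and let $u_\ve\in H^1(O)$
converge in $\Md(O)$ to $u$, with $|u|(\partial O)=0$. Then, the energy being
integrated over $O$,
\[
\liminf_{\ve\to0}\Me(u_\ve)\ge c_*M^\alpha(u),\qquad\text{where}\quad
c_*=\frac1\alpha\Big(\frac{4\alpha I}{1-\alpha}\Big)^{1-\alpha},\quad
I=\int_0^1\sqrt{t^\beta-t}\dd t .
\]
\end{thm}

\paragraph{A triangle inequality.}
The functional $\Me$ is not subadditive, but its square root is.

\begin{lem}\label{basic}
\begin{enumerate}
\item[(a)] $\sqrt{\Me(u+v)}\le\sqrt{\Me(u)}+\sqrt{\Me(v)}$.
\item[(b)] If $v_i\in H^1_0(U_i)$ and no point lies in more than $n$ of the sets
$U_i$, then $\Me(\sum_iv_i)\le n\sum_i\Me(v_i)$.
\item[(c)] If $\|v\|_1\le C\ell\theta$ and $v$ vanishes outside a set of volume
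at most $C\ell R_\ve(\theta)^{d-1}$, then
$\ve^{-\gamma_1}\int|v|^\beta\le C\ell\theta^\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\beta<1$, the first term of $\Me$ is subadditive, and hence so is its
square root. The square root of the second term is a seminorm. The triangle
inequality in $\R^2$ now gives (a). For (b), use
$|\sum\nabla v_i|^2\le n\sum|\nabla v_i|^2$. For (c), use H\"older's inequality
$\int|v|^\beta\le|\{v\ne0\}|^{1-\beta}\|v\|_1^\beta$ and \eqref{balance}.
\end{proof}

Inequality (a) is the optimized form of an inequality that appears in the last
lemma of \cite{Mon}. Our point is to use it from the start.

\section{Local estimate}\label{local}

In order to reach a Lipschitz boundary, we work with sheared boxes. Fix $L\ge0$
and put $K=1+3L\sqrt d$. A \emph{cell} of size $\ell_Q$ and centre $c_Q$ is a set
which, in some orthonormal coordinates $(x',x_d)$ with origin $c_Q$, has the form
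\[
Q=\{x\;:\;|x'|_\infty<\ell_Q,\ |x_d-h(x')|<K\ell_Q\},
\]
where $h$ is $L$-Lipschitz and $h(0)=0$. For $L=0$ the cells are cubes. In this
section, $C$ depends only on $d$, $\alpha$ and $L$.

\begin{thm}[Local estimate]\label{localthm}
Let $U$ be a cell of size $\ell$, let $g\in L^2_0(U)$ and let $\ve>0$. There is
$w\in H^1_0(U)$ with $\nabla\cdot w=g$,
\[
\Me(w)\le C\big(\ell\,\|g\|_1^\alpha+\ve^{\gamma_2}\|g\|_2^2\big)
\qquad\text{and}\qquad\|w\|_1\le C\ell\,\|g\|_1 .
\]
\end{thm}

This is a version of \cite[Theorem 3.2]{Mon} for signed data. The proof uses
Bogovski\u\i's solution of the divergence equation; see \cite{Bog},
\cite[Lemma III.3.1]{Gal} or \cite{Dur}.

\begin{thm}\label{bog}
Let $O$ be an open set, star-shaped with respect to every point of a ball of
radius $r$, with $\diam O\le\Lambda r$. For $g\in L^2_0(O)$ there is
$v\in H^1_0(O)$ with
\[
\nabla\cdot v=g,\qquad\|\nabla v\|_2\le C_{d,\Lambda}\|g\|_2,\qquad
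\|v\|_1\le C_{d,\Lambda}\,r\,\|g\|_1 .
\]
\end{thm}

The last bound holds because Bogovski\u\i's integral kernel is at most
$C_{d,\Lambda}|x-y|^{1-d}$.

\subsection{Dyadic cells and the diffusion level}

A cell $Q$ has diameter at most $C\ell_Q$ and volume $2^dK\ell_Q^d$. It is
star-shaped with respect to every $y\in B(c_Q,\ell_Q)$. Indeed, for $x\in Q$,
$t\in[0,1]$ and $z=(1-t)x+ty$, we have $|z'|_\infty<\ell_Q$ and
\begin{align*}
|z_d-h(z')|&\le(1-t)|x_d-h(x')|+t|y_d-h(x')|+|h(x')-h(z')|\\
&<(1-t)K\ell_Q+t(1+L\sqrt d)\ell_Q+2tL\sqrt d\,\ell_Q=K\ell_Q .
\end{align*}
Bisecting the range of each of $x_1,\dots,x_{d-1},x_d-h(x')$ splits $Q$, up to a
null set, into $2^d$ cells of size $\ell_Q/2$, its \emph{children}.

Let $U$ and $g$ be as in Theorem \ref{localthm}, with $g\neq0$. For a descendant
$Q$ of $U$, including $U$, set
\[
m_Q=\int_Qg,\qquad\theta_Q=\int_Q|g|+\frac{|Q|}{|U|}\|g\|_1,\qquad
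r_Q=R_\ve(\theta_Q).
\]
Then $|m_Q|\le\theta_Q$, $m_U=0$ and $\theta:=\theta_U=2\|g\|_1$. Starting from
$U$, split a cell $Q$ if $r_Q<\ell_Q/2$, and call it a \emph{leaf} otherwise. The
process stops: $\theta_Q$ is at least a fixed multiple of $\ell_Q^d$, and
$d(2-\alpha)<d+1$, so that $r_Q/\ell_Q\to\infty$ uniformly as $\ell_Q\to0$.

Let $\T_j$ be the set of cells of size $2^{-j}\ell$ in the resulting finite tree.
They are disjoint and there are at most $2^{jd}$ of them. By concavity,
\begin{equation}\label{decay}
\sum_{Q\in\T_j}\ell_Q\theta_Q^\alpha\le2^{-j\sigma}\ell\,\theta^\alpha,
\qquad\text{while}\qquad
\sum_{Q\in\T_j}\ell_Q\theta_Q\le2^{-j}\ell\,\theta .
\end{equation}
If $Q\ne U$ has parent $P=P(Q)$, then
\begin{equation}\label{radii}
r_Q\le r_P<\ell_P/2=\ell_Q .
\end{equation}
Fix a probability density $\rho\in C_c^\infty(B(0,1))$, and put
$\rho_r=r^{-d}\rho(\cdot/r)$ and $\rho_Q=\rho_{r_Q}(\cdot-c_Q)$. By
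\eqref{radii}, $\rho_Q$ is supported in $Q$ when $Q\ne U$. Since $m_U=0$ and
$m_P$ is the sum of the $m_Q$ over the children of $P$, we have the telescoping
identity
\begin{equation}\label{telescope}
g=\sum_{Q\text{ leaf}}(g\ind_Q-m_Q\rho_Q)
+\sum_{Q\ne U}m_Q(\rho_Q-\rho_{P(Q)}).
\end{equation}

\subsection{Proof of Theorem \ref{localthm}}

We write each term of \eqref{telescope} as a divergence.

\paragraph{First step: the leaves.}
On a leaf $Q$ we have $r_Q\ge\ell_Q/2$. Hence
$\|m_Q\rho_Q\|_2^2\le Cm_Q^2\ell_Q^{-d}\le C\int_Qg^2$ and
$|Q|\le C\ell_Qr_Q^{d-1}$. Theorem \ref{bog} gives $w_Q\in H^1_0(Q)$ with
divergence $g\ind_Q-m_Q\rho_Q$, and by Lemma \ref{basic}(c),
\begin{equation}\label{leaf}
\|w_Q\|_1\le C\ell_Q\theta_Q,\qquad
\Me(w_Q)\le C\Big(\ell_Q\theta_Q^\alpha+\ve^{\gamma_2}\int_Qg^2\Big).
\end{equation}

\paragraph{Second step: the branches.}
Let $Q\ne U$ have parent $P$, and put $e=c_P-c_Q$, so that $|e|\le C\ell_P$. We
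first translate $\rho_Q$ to $c_P$ and then widen it. The field
\[
X(x)=e\int_0^1\rho_Q(x-te)\dd t
\qquad\text{satisfies}\qquad\nabla\cdot X=\rho_Q-\rho_Q(\cdot-e).
\]
It is supported in a tube of volume at most $C\ell_Pr_Q^{d-1}$, which lies in $P$
because $P$ is star-shaped with respect to $B(c_P,\ell_P)$. Also
$\|X\|_1\le|e|$. A line meets the support of $\rho_Q$ in length at most $2r_Q$,
so $|\nabla X|\le2r_Q\|\nabla\rho_Q\|_\infty\le Cr_Q^{-d}$, and
$\|\nabla X\|_2^2\le C\ell_Pr_Q^{-d-1}$.

Next, Theorem \ref{bog} gives $Y\in H^1_0(B(c_P,r_P))$ with divergence
$\rho_Q(\cdot-e)-\rho_P$. By \eqref{radii}, $\|Y\|_1\le Cr_P\le C\ell_P$ and
$\|\nabla Y\|_2^2\le Cr_Q^{-d}\le C\ell_Pr_Q^{-d-1}$.

The field $v_Q=m_Q(X+Y)\in H^1_0(P)$ has divergence $m_Q(\rho_Q-\rho_P)$ and
vanishes outside a set of volume at most $C\ell_Pr_P^{d-1}$. By \eqref{balance},
$\ve^{\gamma_2}\|\nabla v_Q\|_2^2\le C\ell_P\theta_Q^\alpha$. Using
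$\theta_Q\le\theta_P$ and Lemma \ref{basic}(c), we get
\begin{equation}\label{branch}
\|v_Q\|_1\le C\ell_P\theta_P,\qquad\Me(v_Q)\le C\ell_P\theta_P^\alpha .
\end{equation}

\paragraph{End of the proof.}
Let $V_0=\sum_{Q\text{ leaf}}w_Q$ and $V_j=\sum_{Q\in\T_j}v_Q$ for $j\ge1$. Then
$w=\sum_{j\ge0}V_j$ belongs to $H^1_0(U)$ and has divergence $g$. The leaves are
disjoint, and at each point at most $2^d$ terms of $V_j$ are involved. So Lemma
\ref{basic}(b), with \eqref{decay}, \eqref{leaf} and \eqref{branch}, gives
\[
\Me(V_0)\le C\big(\ell\theta^\alpha+\ve^{\gamma_2}\|g\|_2^2\big),\qquad
\Me(V_j)\le C\,2^{-j\sigma}\ell\theta^\alpha\quad(j\ge1),
\]
and likewise $\|w\|_1\le C\ell\theta$. Finally, by Lemma \ref{basic}(a),
\[
\sqrt{\Me(w)}\le\sum_{j\ge0}\sqrt{\Me(V_j)}
\le C\big(\ell\theta^\alpha+\ve^{\gamma_2}\|g\|_2^2\big)^{1/2}
\sum_{j\ge0}2^{-j\sigma/2},
\]
and the series converges because $\sigma>0$.\qed

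\section{Estimate in terms of the Wasserstein distance}\label{global}

For $g\in L^2_0(\Omega)$, let
\[
W(g)=\sup\Big\{\int\varphi g\;:\;\varphi\text{ is $1$-Lipschitz}\Big\}.
\]
By Kantorovich duality, this is the distance $W_1$ between the positive and
negative parts of $g$.

\begin{thm}\label{globalthm}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain and let $A>0$. There is
$C=C(\Omega,\alpha,A)$ such that, for all $\ve\in(0,1]$ and all
$g\in L^2_0(\Omega)$ with $\|g\|_1\le A$, some $w\in H^1_0(\Omega)$ satisfies
$\nabla\cdot w=g$,
\[
\Me(w)\le C\big(W(g)^{\sigma/(d+2)}+\ve^{\gamma_2}\|g\|_2^2\big)
\qquad\text{and}\qquad\|w\|_1\le C\,W(g)^{1/(d+2)} .
\]
\end{thm}

For a cube, this implies \cite[Theorem 4.1]{Mon}, with exponent
$\lambda=1/(d+2)$ there. We cut $g$ into small pieces with zero integral. The
use of a spanning tree for this purpose is standard in the study of the
divergence equation; see \cite{LG}.

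\begin{proof}
Let $L$ be a common Lipschitz constant for finitely many charts covering
$\partial\Omega$. There is $\delta_0\in(0,1]$ such that, for $x\in\Omega$ and
$\delta\le\delta_0$, the set $\Omega\cap B(x,\delta)$ has volume at least
$\delta^d/C$, and $\Omega\cap B(x,3\delta)$ lies in a cell of size $3(1+L)\delta$
contained in $\Omega$. Both facts are clear away from the boundary, and for a
half-space. A chart is reduced to a half-space by the shear
$y\mapsto(y',y_d-h(y'))$, which preserves volume and is $(1+L)$-bi-Lipschitz,
and under which boxes pull back to cells.

Assume $g\ne0$. Since $0<W(g)\le A\diam\Omega$, we may take
\[
\delta=\delta_0\big(W(g)/(A\diam\Omega)\big)^{1/(d+2)}\le\delta_0 .
\]
Let $x_1,\dots,x_N$ be a maximal $\delta$-separated subset of $\Omega$, so that
$N\le C\delta^{-d}$ and the balls $B(x_i,\delta)$ cover $\Omega$. Choose cells
$U_i\supset\Omega\cap B(x_i,3\delta)$ as above. No point lies in more than $C$ of
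them. On $\Omega$, put $\psi_i(x)=(2\delta-|x-x_i|)_+$ and
$\chi_i=\psi_i/\sum_k\psi_k$. The denominator is at least $\delta$, and every
partial sum of the $\psi_k$ is $C$-Lipschitz. Hence every partial sum of the
$\chi_k$ is $C/\delta$-Lipschitz.

Join $i$ and $k$ when $|x_i-x_k|<2\delta$. This graph has degree at most $C$, and
it is connected because $\Omega$ is. Choose a rooted spanning tree, and let $S_i$
consist of $i$ and its descendants. The numbers
\[
t_i=\int g\sum_{k\in S_i}\chi_k
\qquad\text{satisfy}\qquad|t_i|\le CW(g)/\delta\le C\delta^{d+1},
\]
and $t_i=0$ at the root. Let $\phi_i\le C\delta^{-d}$ be the uniform probability
density on $\Omega\cap B(x_i,\delta)$, and set
\[
g_i=\chi_ig-t_i\phi_i+\sum_{k\text{ child of }i}t_k\phi_k .
\]
Then $g_i\in L^2_0(U_i)$, $\sum_ig_i=g$ and
$|g_i|\le\chi_i|g|+C\delta\ind_{U_i}$. In particular,
\[
\sum_i\|g_i\|_1\le C,\qquad\sum_i\|g_i\|_2^2\le2\|g\|_2^2+C\delta^2 .
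\]
Apply Theorem \ref{localthm} to each $g_i$, and let $w$ be the sum of the
resulting fields. Then $\nabla\cdot w=g$ and $\|w\|_1\le C\delta$. By Lemma
\ref{basic}(b) and concavity,
\[
\Me(w)\le C\Big(\delta N^{1-\alpha}\Big(\sum_i\|g_i\|_1\Big)^\alpha
+\ve^{\gamma_2}\sum_i\|g_i\|_2^2\Big)
\le C\big(\delta^\sigma+\ve^{\gamma_2}\|g\|_2^2\big).\qedhere
\]
\end{proof}

\section{The $\Gamma$-convergence result}\label{gamma}

In this section $\Omega$ is a bounded Lipschitz domain. We call
$(f_\ve)\subset L^2(\Omega)$ \emph{admissible} if it converges weakly as
measures and satisfies \eqref{hyp}. We first identify the constant $c_0$, by the
computation of Oudet and Santambrogio \cite{OS,San}.

\begin{lem}\label{profile}
Let $d=2$. The minimum in \eqref{c0} is attained by an even, compactly supported
function, and $c_0=c_*$.
\end{lem}

\begin{proof}
A competitor $q$ of finite energy tends to $0$ at infinity and has a maximum
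$h>0$. Since $q^\beta\ge h^{\beta-1}q$ and $\int q=1$,
\[
\int q^\beta+|q'|^2\ge h^{\beta-1}+2\int|q'|\sqrt{q^\beta-h^{\beta-1}q}
\ge h^{\beta-1}+4Ih^{1+\beta/2}.
\]
The right-hand side is smallest when $2(2+\beta)Ih^{2-\beta/2}=1-\beta$. As
$\beta=(4\alpha-2)/(\alpha+1)$, its value there is $h^{\beta-1}/\alpha=c_*$. For
this $h$, define $q$ by
\[
|y|=\int_{q(y)}^h(s^\beta-h^{\beta-1}s)^{-1/2}\dd s
\]
until it reaches $0$, and by $0$ afterwards. The integral converges at both
ends, so $q$ is Lipschitz and has compact support. Its mass is
$2h^{2-\beta/2}J$, where $J=\int_0^1t(t^\beta-t)^{-1/2}\dd t$. Integrating $I$ by
parts gives $(2+\beta)I=(1-\beta)J$, so the mass is $1$. Since
$|q'|^2=q^\beta-h^{\beta-1}q$, both inequalities above are equalities.
\end{proof}

Theorem \ref{globalthm} lets us exchange one admissible divergence for another
at no cost.

\begin{lem}\label{exchange}
Let $v_\ve\in H^1_0(\Omega)$ converge to $u$ in $\Md(\Omega)$, with
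$\ve^{\gamma_2}\|\nabla\cdot v_\ve\|_2^2\to0$. Let $(f_\ve)$ be admissible with
limit $\nabla\cdot u$. There are $u_\ve\in H^1_0(\Omega)$ with
\[
\nabla\cdot u_\ve=f_\ve,\qquad\|u_\ve-v_\ve\|_1\to0,\qquad
\limsup\Me(u_\ve)\le\limsup\Me(v_\ve).
\]
\end{lem}

\begin{proof}
The functions $g_\ve=f_\ve-\nabla\cdot v_\ve\in L^2_0(\Omega)$ are bounded in
$L^1$ and tend weakly to $0$. By the Arzel\`a--Ascoli theorem, $W(g_\ve)\to0$.
Also $\ve^{\gamma_2}\|g_\ve\|_2^2\to0$. Theorem \ref{globalthm} gives
$w_\ve\in H^1_0(\Omega)$ with divergence $g_\ve$ and
$\Me(w_\ve)+\|w_\ve\|_1\to0$. Take $u_\ve=v_\ve+w_\ve$ and use Lemma
\ref{basic}(a).
\end{proof}

Next we check that the approximating graphs can be taken inside $\Omega$.

\begin{lem}\label{inside}
If $u\in\Md(\Omega)$ and $M^\alpha(u)<\infty$, there are graphs $u_n$, supported
in $\Omega$, with $u_n\to u$ in $\Md(\Omega)$ and
$\limsup M^\alpha(u_n)\le M^\alpha(u)$.
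\end{lem}

\begin{proof}
Take finitely many smooth functions $\zeta_k\ge0$, each compactly supported in a
boundary chart with upward direction $e_k$, such that $\sum\zeta_k>0$ on
$\partial\Omega$. For small $t>0$, the map $x\mapsto x+t\zeta_k(x)e_k$ sends the
points of $\overline\Omega$ where $\zeta_k>0$ into $\Omega$, and fixes the
others. The composition $\Psi_t$ of these maps is therefore a diffeomorphism
sending $\overline\Omega$ into $\Omega$, and $\Psi_t\to\mathrm{id}$ in $C^1$.
Let $u^t$ be the push-forward of the current $u$, that is,
$\int\varphi\cdot\dd u^t=\int(\varphi\circ\Psi_t)\cdot\nabla\Psi_t\dd u$. Then
$u^t$ has compact support in $\Omega$ and tends weakly to $u$. Its divergence is
the image measure of $\nabla\cdot u$, and its mass and its $M^\alpha$ energy are
at most $1+o(1)$ times those of $u$. Apply Theorem \ref{density} to each $u^t$
and take a diagonal sequence. This is possible because all the norms
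$\|\cdot\|_{div}$ are bounded, and weak convergence is metrizable on bounded sets.
\end{proof}

We can now prove the upper bound, in every dimension.

\begin{prop}\label{upper}
Let $q\in H^1(\R^{d-1})$ be nonnegative and compactly supported, with
$\int q=1$, and put $F=\int q^\beta+|\nabla q|^2$. Let $u\in\Md(\Omega)$ with
$M^\alpha(u)<\infty$, and let $(f_\ve)$ be admissible with limit
$\nabla\cdot u$. There are $u_\ve\in H^1_0(\Omega)$ such that
\[
\nabla\cdot u_\ve=f_\ve,\qquad u_\ve\to u\text{ in }\Md(\Omega),\qquad
\limsup\Me(u_\ve)\le F\,M^\alpha(u).
\]
\end{prop}

\begin{proof}
\emph{First step: $u$ is a graph supported in $\Omega$.} Consider an edge $e$
with length $\ell$, multiplicity $\theta$ and direction $\tau$. Choose
coordinates $(s,y)\in\R\times\R^{d-1}$ in which $e=[0,\ell]\times\{0\}$. Put
$r=R_\ve(\theta)$ and $\eta=\ve^{\gamma/2}$. For small $\ve$, let $\chi$ vanish
outside $[\eta,\ell-\eta]$, equal $1$ on $[2\eta,\ell-2\eta]$, and be affine on
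the two remaining intervals. Define
\[
v^e_\ve(s,y)=\chi(s)\,\theta r^{1-d}q(y/r)\,\tau .
\]
Then $\|v^e_\ve\|_1\le\theta\ell$, $\|\nabla\cdot v^e_\ve\|_1=2\theta$ and
$|\partial_sv^e_\ve|=|\nabla\cdot v^e_\ve|$. By \eqref{balance},
\[
\ve^{\gamma_2}\|\nabla\cdot v^e_\ve\|_2^2
=2\theta^\alpha r^2\eta^{-1}\|q\|_2^2\to0,\qquad
\Me(v^e_\ve)\le F\theta^\alpha\ell+\ve^{\gamma_2}\|\nabla\cdot v^e_\ve\|_2^2 .
\]
The shortened edges lie at mutual distance at least $c\eta$, for some $c>0$
depending on the graph, whereas the tubes have width $O(\eta^2)$. So for small
$\ve$ the $v^e_\ve$ have disjoint supports in $\Omega$. Their sum $v_\ve$
converges to $u$ in $\Md(\Omega)$, and $\limsup\Me(v_\ve)\le FM^\alpha(u)$.
Lemma \ref{exchange} gives the required $u_\ve$, which also satisfy
$\limsup\|u_\ve\|_1\le|u|(\Omega)$.

\emph{Second step: general $u$.} Take graphs $u_n$ as in Lemma \ref{inside}, and
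let $B=\sup_n\|u_n\|_{div}$. The functions
$h_{n,\ve}=\rho_{\ve^\gamma}*\nabla\cdot u_n$ satisfy, uniformly in $n$,
\begin{equation}\label{moll}
\|h_{n,\ve}\|_1\le B,\qquad
\ve^{\gamma_2}\|h_{n,\ve}\|_2^2\le B^2\|\rho\|_2^2\,\ve^{\gamma}.
\end{equation}
For fixed $n$ and small $\ve$ they are supported in $\Omega$, and they form an
admissible sequence with limit $\nabla\cdot u_n$. Let $\mathrm{dist}$ metrize
weak convergence on the measures of mass at most $B+1$. By the first step, there
are $\ve_n\downarrow0$ and, for $\ve\le\ve_n$, fields
$u_{n,\ve}\in H^1_0(\Omega)$ with divergence $h_{n,\ve}$ such that
\[
\|u_{n,\ve}\|_1\le B+1,\qquad\mathrm{dist}(u_{n,\ve},u_n)\le\tfrac1n,\qquad
\Me(u_{n,\ve})\le FM^\alpha(u_n)+\tfrac1n .
\]
Set $v_\ve=u_{n,\ve}$ for $\ve_{n+1}<\ve\le\ve_n$. Then
$v_\ve\rightharpoonup u$ and $\limsup\Me(v_\ve)\le FM^\alpha(u)$. By
\eqref{moll}, $v_\ve\to u$ in $\Md(\Omega)$ and
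$\ve^{\gamma_2}\|\nabla\cdot v_\ve\|_2^2\to0$. A second application of Lemma
\ref{exchange} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Extended by zero, $(f_\ve)$ is admissible on $D$. If
$\overline M{}^\alpha(u)<\infty$, Proposition \ref{upper} on $D$, with the
minimizer of Lemma \ref{profile}, gives a recovery sequence in $H^1_0(D)$. If
$\overline M{}^\alpha(u)=\infty$, the constant sequence will do.

Conversely, let $u_\ve\to u$ in $\Md(D)$ with
$\liminf\overline M{}^\alpha_\ve(u_\ve)<\infty$, and pass to a subsequence of
finite energy realizing the lower limit. Then
$\nabla\cdot u=\lim f_\ve=\mu$. Theorem \ref{lower}, applied on a disc containing
$\overline D$, gives $\liminf\Me(u_\ve)\ge c_*M^\alpha(u)=c_0M^\alpha(u)$. If the
$u_\ve$ are only in $H^1(D)$ and $|u|(\partial D)=0$, apply Theorem \ref{lower}
on $D$ instead.
\end{proof}

\begin{rmk}\label{boundary}
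Both precautions about the boundary in Theorem \ref{main} are needed.

(i) The fields cannot be confined to an arbitrary open set. Let $\Omega$ consist
of two discs with disjoint closures, let $\mu$ be carried by the first, and let
$f_\ve$ have integral $\ve$ on the second. Then no field supported in
$\overline\Omega$ has divergence $f_\ve$.

(ii) In $H^1(D)$ the lower bound can fail when $|u|(\partial D)>0$. Let $D$ be a
square, and let $u$ be a polygonal path of multiplicity $1$ between two interior
points, with one edge along a side. On that edge, use the restriction to $D$ of
the field $v^e_\ve$ built for multiplicity $2$ from the even optimal profile. It
is tangent to $\partial D$, carries flux $1$, and costs $2^{\alpha-1}c_0<c_0$ per
unit length in the limit. The divergence is then corrected exactly as in Lemma
\ref{exchange}.
\end{rmk}

\end{document}
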